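\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Z}{\mathbb Z}

\title{Boundedly many copies above the Tur\'an number:\\ near-optimal counterexamples to Mubayi's supersaturation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_F(n,q)$ be the minimum number of copies of a graph $F$ in an $n$-vertex graph with $\ex(n,F)+q$ edges. Let $c(n,F)$ be the minimum number of copies created by adding one edge to an extremal $F$-free graph. For every $r\ge2$ and every large $f$ we construct a stable $(r+1)$-chromatic graph $F$ on $f$ vertices with
\[
h_F(n,1)=O(1)\qquad\text{and}\qquad c(n,F)=\Theta(n^{f-7}).
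\]
For every $F$ the ratio $c(n,F)/h_F(n,1)$ is $O(n^{f-2})$, and the best previous exponent was about $f/3$. For any $\varepsilon,d>0$ and large enough $f$, the same graphs satisfy $h_F(n,q)\le n^{-d}c(n,F)$ for all $q\le n^{2-\varepsilon}$. Previous graph counterexamples to Mubayi's inequality $h_F(n,q)\ge q\,c(n,F)$ reached $q$ of order $n^{4/3}$.
\end{abstract}

\section{Introduction}

Copies of a graph are counted as subgraphs, not necessarily induced. With $h_F(n,q)$ and $c(n,F)$ as in the abstract, $1\le h_F(n,1)\le c(n,F)$. A graph $F$ is \emph{stable} if, for large $n$, its $n$-vertex extremal graph is unique and every $F$-free graph with $(1-o(1))\ex(n,F)$ edges differs from it in $o(n^2)$ edges.

Mubayi~\cite{M1} proved that $h_F(n,q)\ge q\,c(n,F)$ for colour-critical $F$, large $n$ and $q\le\delta_Fn$. He conjectured~\cite{M2} that the same inequality holds for every stable non-bipartite $F$, fixed $q$ and large $n$, and likewise for hypergraphs. The known counterexamples are as follows.

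\begin{itemize}
\item Ma and Yuan~\cite{MY} disproved the conjecture for $4\le q\le\delta n$. They asked whether $h_F(n,1)=c(n,F)$ for every $F$ containing a cycle and all large $n$.
\item Chen and Yuan~\cite{CY} answered this question negatively. Their $3$-chromatic graphs $H_t$ satisfy $h_{H_t}(n,1)/c(n,H_t)\le t(t-1)/2^{t-1}$ for infinitely many $n$.
\item Li, Liu, Liu and Wang~\cite{LLLW} found, for each $K>1$ and in every uniformity, a stable $F$ with $h_F(n,q)\le K^{-1}q\,c(n,F)$ for $1\le q\le\delta n$.
\item Zhang, Liu, Tang and Hong~\cite{ZLTH} have the strongest results that we know of. For $r\ge2$ and $s>3r/2-1$ they found a stable $(r+1)$-chromatic graph $F$ with
\[
h_F(n,q)/c(n,F)=O(q^{s+4}/n^{s+5}).
\]
Their graph has $f\ge3s+7$ vertices, so the exponent saved at $q=1$ is $s+5\le(f+8)/3$. Their widest ranges are $h_F(n,q)=o(c(n,F))$ for $q=o(n^{8/7})$, and $h_F(n,q)=o(q\,c(n,F))$ for $q=o(n^{4/3})$. They also treat hypergraphs, which we do not consider here.
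\end{itemize}

We show that $h_F(n,1)$ need not tend to infinity at all, even when $F$ is stable and $c(n,F)$ has nearly the largest possible order. Throughout, $n\to\infty$ through all integers, and implicit constants may depend on $F$ and on the parameters of its construction.

\begin{theorem}\label{main}
Let $r\ge2$ and $Q\ge1$ be integers. For every sufficiently large $f$ there is a connected stable graph $F$, with $f$ vertices and chromatic number $r+1$, such that
\begin{enumerate}
\item[(i)] $h_F(n,q)=O(1)$ for $1\le q\le Q$;
\item[(ii)] $c(n,F)=\Theta(n^{f-7})$;
\item[(iii)] uniformly for $1\le q\le\binom n2-\ex(n,F)$,
\[
h_F(n,q)=O\left(n^f\Big(\frac{n+q}{n^2}\Big)^{f/(3r^8)}\right).
\]
\end{enumerate}
In particular, $h_F(n,1)/c(n,F)=\Theta(n^{-(f-7)})$.
\end{theorem}

\begin{corollary}\label{range}
For all $r\ge2$, $0<\varepsilon\le1$ and $d>0$ there is a stable $(r+1)$-chromatic graph $F$ such that, for all large $n$,
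\[
h_F(n,q)\le n^{-d}\,c(n,F)\qquad\text{for all }1\le q\le n^{2-\varepsilon}.
\]
\end{corollary}

\begin{proof}
Here $(n+q)/n^2\le2n^{-\varepsilon}$. Apply (ii) and (iii) with $\varepsilon f/(3r^8)>d+7$.
\end{proof}

Thus $n^{2-\varepsilon}$ well-placed extra edges can cost far less than a single edge added to the extremal graph. The next proposition, which follows from standard facts, shows that both results are close to best possible. The order of magnitude in (i) is optimal, the exponent $f-7$ is within $5$ of optimal, and no fixed graph gives a polynomial saving at $q=n^{2-o(1)}$.

\begin{proposition}\label{limits}
Let $F$ be any non-bipartite graph on $f$ vertices. Then $c(n,F)=O(n^{f-2})$. Moreover, for every $d>0$ there is $\varepsilon>0$ such that $h_F(n,q)>n^{-d}q\,c(n,F)$ whenever $n$ is large and $q\ge n^{2-\varepsilon}$.
\end{proposition}

\paragraph{The idea.}
An embedding of $F$ in a graph with $r$ parts induces an $r$-colouring of $F$, and the monochromatic edges must be found inside the parts. This is the viewpoint of Simonovits's decomposition family~\cite{S2}. We build $F$ with seven prescribed colourings. Six of them forbid certain subgraphs inside the parts. In the seventh, the monochromatic edges form a forest that covers \emph{every} vertex of $F$.

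As in~\cite{CY}, we then gain edges by rearranging a few components inside one part of the extremal graph. In the new graph only the seventh colouring can occur, and this confines all vertices of $F$ to a bounded set.

\paragraph{Notation and tools.}
We write $P_t$ for the path on $t$ vertices and $mH$ for $m$ disjoint copies of $H$. The Tur\'an graph $T_r(n)$ has $t_r(n)$ edges. The friendship graph $W_t$ consists of $t$ triangles sharing one vertex, its \emph{hub}. The \emph{excess} of a graph $H$ is $\xi(H)=e(H)-v(H)$, so $\xi(W_t)=t-1$. Colourings need not be proper unless we say so.

The proof of Theorem~\ref{main} uses two published results.

\begin{theorem}[Erd\H{o}s~\cite{E}, Simonovits~\cite{S1}]\label{ES}
Let $\chi(F)=r+1\ge3$. Every $n$-vertex $F$-free graph with at least $t_r(n)-o(n^2)$ edges differs from $T_r(n)$ in $o(n^2)$ edges. Every $n$-vertex extremal $F$-free graph has minimum degree $(1-1/r+o(1))n$.
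\end{theorem}

\begin{theorem}[Greenwell and Lov\'asz~\cite{GL}; see also~\cite{ADFS}]\label{GL}
Let $r\ge3$, and join two vectors of $\Z_r^m$ if they differ in every coordinate. Every proper $r$-colouring of this graph is, up to a permutation of the colours, the projection onto one coordinate.
\end{theorem}

\section{The graph $F$}

\paragraph{Types and parameters.}
Write vectors of $\Z_r^7$ as $x=(x_0,x_1,\dots,x_6)$. If $r\ge3$, let $X=\Z_r^7$. If $r=2$, let $X$ consist of the $24$ vectors for which the sequence $x_1,\dots,x_6$ changes value at most once. We call the members of $X$ \emph{types}. Two types are \emph{opposite} if they differ in every coordinate.

In both cases $X$ is closed under adding $(1,\dots,1)$ and under the permutation
\[
x\mapsto x^+=x+(0,1,1,1,1,1,1).
\]
Each value of $x_0$ is taken by exactly $|X|/r$ types. Put
\[
b=4rQ,\qquad a=\frac{b|X|}r,\qquad k=\Big\lfloor\frac f{3r|X|}\Big\rfloor,\qquad \beta=a(k-1).
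\]
The numbers $a$ and $b$ do not depend on $f$. We take $f$ so large that $k\ge(a+3)(2Q+4)$. In particular $k\ge6b=24rQ$. Define six bipartite graphs:
\begin{gather*}
M_1=P_6,\qquad M_2=C_4,\qquad M_3=(a+1)K_{1,2Q+4},\\
M_4=(a+3)P_4,\qquad M_5=2kP_4,\qquad M_6=K_{1,2k+1}.
\end{gather*}

Split a set $V(F)$ of $f$ vertices as equally as possible into \emph{clusters} $U_x$, $x\in X$. Then $3rk\le|U_x|\le4rk$. For $0\le j\le6$, define a colouring $\phi_j$ by $\phi_j(v)=x_j$ for $v\in U_x$.

Join $U_x$ completely to $U_y$ whenever $x$ and $y$ are opposite. The remaining edges of $F$ form seven \emph{layers}. Every edge of layer $j$ will join two types that agree in coordinate $j$ and in no other coordinate.

\paragraph{Layer $0$.}
A \emph{spider} is a star with between $3$ and $k$ edges, two of which are then subdivided once. Its two \emph{feet} are the vertices at distance two from the centre. They are the ends of a $P_5$.

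Let $z=(0,0,0,0,1,1,1)$. Place a claw $K_{1,3}$ with its centre in $U_z$ and its leaves in $U_{z^+}$. In each cluster, among the vertices outside the claw, designate $b$ centres and $2b$ feet, and call the rest ordinary.

For each $x\in X$, split the ordinary vertices of $U_{x^+}$ as equally as possible into $b$ groups. Each group has between $3$ and $k$ vertices. Join each group to its own centre in $U_x$, and match two of its vertices to its own two feet in $U_x$.

Layer $0$ is the resulting forest $S$. It spans $V(F)$, and each of its components has at least four vertices. Each colour class of $\phi_0$ contains exactly $a$ spiders of $S$, and class $0$ also contains the claw.

\paragraph{Layers $1$ to $6$.}
For $1\le j\le6$ and $p,s\in\{0,1\}$, define $y=y(j,p,s)\in\{0,1\}^7\subseteq\Z_r^7$ by
\[
y_0\equiv s+p\pmod2,\qquad y_l=s\quad(1\le l<j),\qquad y_l=1-s\quad(j\le l\le6).
\]
These are $24$ distinct types, and for $r=2$ they are all the types. Write $U(j,p,s)$ for the cluster of type $y(j,p,s)$.

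For $j\le5$, the types $y(j,p,s)$ and $y(j+1,p,1-s)$ agree only in coordinate $j$, where both equal $1-s$. Layer $j$ consists of two bipartite graphs $L_{j,0}$ and $L_{j,1}$, called \emph{links}. The link $L_{j,p}$ has one side in $U(j,p,s)$ and the other in $U(j+1,p,1-s)$, according to this table:
\[
\begin{array}{c|c|c}
 & L_{j,0} & L_{j,1}\\ \hline
1\le j\le4 & M_j,\ \text{with } s=0 & K_2,\ \text{with } s=1\\
j=5 & kP_4,\ \text{with } s=0 & kP_4,\ \text{with } s=0
\end{array}
\]
We place each link so that one of its edges joins two feet of $S$. There is room, since each side of a link has at most $2k$ vertices. Different layers may share vertices.

Finally, $y(6,0,0)$ and $y(1,1,0)$ agree only in coordinate $6$. Layer $6$ is a copy of the star $M_6$, with its centre in $U(6,0,0)$ and its leaves in $U(1,1,0)$.

\medskip
This completes the definition of $F$. It has the following properties.
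\begin{enumerate}
\item[(F1)] The types of adjacent vertices agree in at most one coordinate.
\item[(F2)] The monochromatic edges of $\phi_j$ are exactly the edges of layer $j$. For $1\le j\le4$ they form an $M_j$ in one colour and a single edge in another. For $j=5,6$ they form an $M_j$ in one colour.
\end{enumerate}

The graph $F$ is connected. For $r\ge3$, any two types have a common opposite type. For $r=2$, each \emph{block} $B(j,p)=U(j,p,0)\cup U(j,p,1)$ spans a complete bipartite graph, the links join $B(j,p)$ to $B(j+1,p)$, and the star joins $B(6,0)$ to $B(1,1)$.

\begin{lemma}\label{rigid}
Let $\psi$ be an $r$-colouring of $F$ in which every vertex has at most $2k$ neighbours of its own colour. Then one of the following holds.
\begin{enumerate}
\item[(A)] $\psi=\phi_0$ up to a permutation of the colours.
\item[(B)] Some colour class contains $M_5$.
\item[(C)] Some colour class contains one of $M_1,\dots,M_4$, and another class contains an edge.
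\end{enumerate}
\end{lemma}

\begin{proof}
For each type $x$, choose a colour $\gamma(x)$ that appears at least $3k$ times on $U_x$. If $x$ and $y$ are opposite, then no vertex of $U_x$ has colour $\gamma(y)$, and in particular $\gamma(x)\ne\gamma(y)$. The $r$ types $x+(i,\dots,i)$, $i\in\Z_r$, are pairwise opposite, so $\gamma$ uses all $r$ colours on them. Hence every vertex of $U_x$ has colour $\gamma(x)$.

If $r\ge3$, Theorem~\ref{GL} shows that $\psi$ equals some $\phi_j$ up to a permutation of the colours. The degree condition excludes $j=6$, and (F2) finishes the proof.

Now let $r=2$. Since $y(j,p,0)$ and $y(j,p,1)$ are opposite, there are $\sigma(j,p)\in\Z_2$ such that $U(j,p,s)$ has colour $s+\sigma(j,p)$. The star of layer $6$ is not monochromatic, so
\begin{equation}\label{twist}
\sigma(6,0)\ne\sigma(1,1).
\end{equation}
We have $y(j,p,s)^+=y(j,1-p,1-s)$. Therefore $S$ splits into vertex-disjoint forests $R_1,\dots,R_6$, where $R_j$ spans $B(j,0)\cup B(j,1)$.

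All edges of $R_j$ are monochromatic if $\sigma(j,0)\ne\sigma(j,1)$, and none is otherwise. Likewise, all edges of $L_{j,p}$ are monochromatic if $\sigma(j,p)\ne\sigma(j+1,p)$, and none is otherwise. Call $R_j$ or $L_{j,p}$ \emph{active} if its edges are monochromatic.

If no link is active, then $\sigma(j,p)$ depends only on $p$. By~\eqref{twist} it equals $p$ plus a constant, so (A) holds. We may thus assume that some link $L_{j,p}$ is active.

Suppose that $R_j$ or $R_{j+1}$ is active. One edge of $L_{j,p}$ joins a foot in $R_j$ to a foot in $R_{j+1}$. This edge extends a $P_5$ of the active forest to a monochromatic $P_6$. The active forest has vertices of both colours and no isolated vertices, so it has edges in both colours. Hence (C) holds.

Otherwise $\sigma(j,0)=\sigma(j,1)\ne\sigma(j+1,0)=\sigma(j+1,1)$. Then both links of layer $j$ are active, and a link placed with parameter $s$ has colour $s+\sigma(j,0)$. By the table, (C) holds if $j\le4$, and (B) holds if $j=5$.
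\end{proof}

By Lemma~\ref{rigid}, $F$ has no proper $r$-colouring. Deleting the centre of the star in layer $6$ makes $\phi_6$ proper. Hence $\chi(F)=r+1$.

\section{The extremal graph}

For large $m$, define two graphs on $m$ vertices.
\begin{itemize}
\item $A_m$ is the disjoint union of $aW_k$, at most two copies of $C_5$, and triangles.
\item $A_m^*$ is the disjoint union of $aW_k$, one copy of $W_{Q+1}$ with a pendant path of $0$, $1$ or $2$ edges attached at its hub, and triangles.
\end{itemize}
In each case the residue of $m$ modulo $3$ determines the choice uniquely. We have $\xi(A_m)=\beta$ and $\xi(A_m^*)=\beta+Q$.

\begin{lemma}\label{free}
Neither $A_m$ nor $A_m^*$ contains any of $M_1,\dots,M_6$.
\end{lemma}

\begin{proof}
Each component is a $C_5$ or has a vertex whose deletion leaves no $P_3$. So no component contains $P_6$, $C_4$ or $2P_4$. At most $a+2$ components have more than three vertices, which excludes $M_4$ and $M_5$. The maximum degree is $2k$, and only $a$ vertices have degree at least $2Q+4$. This excludes $M_6$ and $M_3$.
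\end{proof}

Let $G_n$ be obtained from $T_r(n)$ by placing $A_m$ on each part, where $m$ is the size of that part. Define $G_n^*$ in the same way, but with $A_m^*$ on one of the parts. Then
\[
e(G_n)=t_r(n)+n+r\beta,\qquad e(G_n^*)=e(G_n)+Q.
\]
Given an embedding of $F$ in a graph with $r$ parts, its \emph{induced colouring} gives each vertex of $F$ the index of the part containing its image. Lemmas~\ref{rigid} and~\ref{free} give the following.

\begin{lemma}\label{onlyA}
Every embedding of $F$ in $G_n$ or $G_n^*$ induces $\phi_0$, up to a permutation of the colours.\qed
\end{lemma}

We need one elementary structural fact.

\begin{lemma}\label{friend}
Let $H$ be a connected graph with no $P_6$ and no $C_4$, and suppose $\xi(H)=t-1\ge1$. Then $H$ contains $W_t$. If also $\Delta(H)\le2t$, then $H=W_t$.
\end{lemma}

\begin{proof}
Every cycle of $H$ has length $3$ or $5$. If $H$ contained a $C_5$, then a further vertex would give a $P_6$ and a chord would give a $C_4$. So $H$ would be $C_5$, which has excess $0$. Thus all cycles are triangles, and they are edge-disjoint because there is no $C_4$. Deleting one edge from each triangle leaves a spanning tree, so there are exactly $t$ triangles.

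Two vertex-disjoint triangles, together with a shortest path between them, contain a $P_6$. So any two triangles share exactly one vertex. Let $vuu'$ and $vww'$ be two of them. A neighbour $x$ of $u$ outside these five vertices would give the path $xuu'vww'$. An edge from $u$ to $w$ or $w'$ would give a $C_4$. So $u$ has degree two, and by symmetry so do $u'$, $w$ and $w'$.

It follows that every triangle contains $v$, and the triangles form a $W_t$. By the same argument, all vertices of this $W_t$ other than $v$ have degree two in $H$. If $\Delta(H)\le2t$, then $v$ has no further neighbour either, and $H=W_t$.
\end{proof}

\begin{theorem}\label{extremal}
For all large $n$, the graph $G_n$ is the unique extremal $F$-free graph on $n$ vertices. Consequently $\ex(n,F)=t_r(n)+n+r\beta$, and $F$ is stable.
\end{theorem}

\begin{proof}
By Lemma~\ref{onlyA}, an embedding of $F$ in $G_n$ would put $a$ spiders and the claw disjointly into some $A_m$. But $A_m$ has only $a$ vertices of degree at least three. So $G_n$ is $F$-free.

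Let $G$ be an extremal $F$-free graph on $n$ vertices, so that $e(G)\ge e(G_n)$. Take a partition $(V_i)_{i\in\Z_r}$ of $V(G)$ with the maximum number of crossing edges. Put $n_i=|V_i|$ and $H_i=G[V_i]$. Let $\mu$ be the number of \emph{missing pairs}, that is, non-adjacent pairs of vertices in different parts. Theorem~\ref{ES} gives $n_i=n/r+o(n)$ and $\mu=o(n^2)$. The inequality $e(G)\ge e(G_n)$ can be written as
\begin{equation}\label{count}
\sum_i\xi(H_i)\ \ge\ r\beta+\mu+\Big(t_r(n)-\sum_{i<i'}n_in_{i'}\Big).
\end{equation}
The last bracket is non-negative, and it is zero only if the partition is balanced.

\medskip\noindent\emph{Step 1: every vertex lies in $o(n)$ missing pairs.}

Fix $\eta>0$, and suppose that a vertex $v$ has at least $\eta n$ neighbours in its own part. By the choice of the partition, it has at least $\eta n$ neighbours in every part. Choose $f$ of its neighbours at random in each part. The expected number of missing pairs among the chosen vertices is at most $\mu(f/\eta n)^2=o(1)$. So for large $n$ the neighbourhood of $v$ contains a complete $r$-partite graph with parts of size $f$. Since $F$ has a vertex whose deletion leaves an $r$-colourable graph, this gives $F\subseteq G$, a contradiction.

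Hence $\Delta(H_i)=o(n)$ for all $i$. The minimum degree bound in Theorem~\ref{ES} now gives the claim, uniformly over the vertices.

\medskip\noindent\emph{Step 2: no $H_i$ contains any of $M_1,\dots,M_6$.}

First we show that $G$ has neither of the following configurations:
\begin{itemize}
\item a copy of $M_j$ inside one part, with $j\in\{5,6\}$;
\item a copy of $M_j$ inside one part, with $j\le4$, completely joined to an edge inside another part.
\end{itemize}
Otherwise, map layer $j$ onto the configuration, and assign the colours of $\phi_j$ bijectively to the parts in agreement with this map. Embed the remaining vertices of $F$ one at a time. Send each to an unused vertex of the part assigned to its colour, adjacent to all vertices already used in the other parts. Step~1 makes this possible, and by (F2) the result is a copy of $F$.

In particular $\Delta(H_i)\le2k$, and a maximal family of disjoint copies of $P_4$ in $H_i$ covers fewer than $8k$ vertices. The rest of $H_i$ is $P_4$-free, so its components are stars (possibly trivial) and triangles. Therefore $\xi(H_i)\le16k^2$ for every $i$. By~\eqref{count}, also $e(H_i)\ge n_i-O(1)$ for every $i$.

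Now suppose $H_i$ contains $M_j$ with $j\le4$, and let $i'\ne i$. By Step~1, only $o(n)$ vertices of $V_{i'}$ are not completely joined to this copy. They meet only $o(n)$ edges of $H_{i'}$, because $\Delta(H_{i'})\le2k$. Any other edge of $H_{i'}$ gives the second configuration, a contradiction.

\medskip\noindent\emph{Step 3: each part contains $a$ large friendship graphs.}

By Step~2, Lemma~\ref{friend} applies to every component of $H_i$ with positive excess. Each such component contains a $P_4$, so there are at most $a+2$ of them, as $H_i$ is $M_4$-free. Each has excess at most $k-1$, as $\Delta(H_i)\le2k$.

Call a component \emph{large} if its excess is greater than $Q$. A large component contains $W_{Q+2}$, and hence $K_{1,2Q+4}$. Since $H_i$ is $M_3$-free, it has $\ell_i\le a$ large components. Thus
\[
\xi(H_i)\le\ell_i(k-1)+(a+2-\ell_i)Q\le\beta+2Q.
\]
Together with~\eqref{count}, this gives
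\[
\mu\le2rQ\qquad\text{and}\qquad \xi(H_i)\ge\beta-2(r-1)Q\quad\text{for all }i.
\]
If $\ell_i<a$, then $\xi(H_i)\le\beta-(k-1)+3Q$, which is impossible since $k\ge24rQ$. So $\ell_i=a$. Every large component of $H_i$ has excess at least
\[
\xi(H_i)-(a-1)(k-1)-2Q\ \ge\ k-1-2rQ.
\]
By Lemma~\ref{friend}, we can fix a copy of $W_{k-2rQ}$ in each large component.

\medskip\noindent\emph{Step 4: every component that is not large has maximum degree at most two.}

Suppose not. After relabelling the parts, $H_0$ contains a claw outside its large components. We embed $F$ in $G$ using the colouring $\phi_0$.

Call a vertex of $G$ \emph{bad} if it lies in a missing pair. There are at most $2\mu\le4rQ=b$ bad vertices. In each fixed friendship graph, discard the triangles that contain a bad vertex other than the hub. At least $k-6rQ$ triangles remain. Every spider embeds in $W_t$, with its centre at the hub, once $2t\ge k+2$: use two triangles for the two long legs, and any other vertices for the remaining leaves. Since $2(k-6rQ)\ge k+2$, every spider embeds in each of the reduced friendship graphs.

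For $i\in\Z_r$, let $w_i=(i,1,1,1,1,1,1)\in X$. Exactly $b$ of the $a$ spiders in class $i$ of $\phi_0$ have their centre in $U_{w_i}$. So we can embed these $a$ spiders in the $a$ reduced friendship graphs of $H_i$, one in each, so that every bad hub receives a centre from $U_{w_i}$. Map the claw of $S$ to the claw found in $H_0$.

Since $S$ is spanning, this defines an injection $V(F)\to V(G)$. It sends the edges of $S$ to edges of $G$. By (F2), any other edge $uv$ of $F$ has $\phi_0(u)\ne\phi_0(v)$, so it is sent to a crossing pair.

Suppose that this pair is missing. Then both images are bad, so the types of $u$ and $v$ lie in $\{w_i:i\in\Z_r\}\cup\{z,z^+\}$. Since $z$ and $z^+$ agree in coordinate $0$, one of the two types is some $w_i$. But $w_i$ agrees with every $w_{i'}$ in coordinates $1,\dots,6$, with $z$ in coordinates $4,5,6$, and with $z^+$ in coordinates $1,2,3$. This contradicts (F1). So the injection embeds $F$ in $G$, which is impossible.

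\medskip\noindent\emph{Step 5: conclusion.}

By Step~4, the components that are not large are paths and cycles. Hence $\xi(H_i)\le\beta$ for all $i$. Now~\eqref{count} shows that $\mu=0$, the partition is balanced, and $\xi(H_i)=\beta$ for all $i$.

Each large component therefore has excess $k-1$, and equals $W_k$ by Lemma~\ref{friend}. Every other component has excess $0$, so it is a cycle, of length $3$ or $5$ by Step~2. As $H_i$ is $M_4$-free, at most two of these cycles have length $5$. Thus $H_i\cong A_{n_i}$ for all $i$, and $G\cong G_n$.

Finally, by Theorem~\ref{ES}, every $F$-free graph with $(1-o(1))\ex(n,F)$ edges is within $o(n^2)$ edges of $T_r(n)$, and hence of $G_n$. So $F$ is stable.
\end{proof}

\section{Counting copies: proof of Theorem~\ref{main}}

We have shown that $F$ is connected, stable and $(r+1)$-chromatic. For a graph with $r$ given parts, call the edges inside the parts \emph{internal}. Define its \emph{core} to be the set of vertices that lie in a component of order at least four of the graph of internal edges.

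\paragraph{Proof of (i).}
By Theorem~\ref{extremal}, $G_n^*$ has $\ex(n,F)+Q$ edges. Its core has at most $ra(2k+1)+10r+2Q+5$ vertices, a bound independent of $n$.

By Lemma~\ref{onlyA}, every embedding of $F$ in $G_n^*$ maps the edges of $S$ to internal edges. The forest $S$ spans $F$, and all its components have at least four vertices. So the whole image of $F$ lies in the core, and $G_n^*$ contains $O(1)$ copies of $F$. For $q<Q$, delete any $Q-q$ edges.

\paragraph{Proof of (ii).}
Every non-edge $uv$ of $G_n$ lies inside a part. We claim that adding it creates a $P_6$ or a $C_4$ in that part.
\begin{itemize}
\item If $u$ and $v$ lie in different components of $A_m$, then each is the end of a $P_3$ in its own component. This gives a $P_6$.
\item If they lie in the same $C_5$, then $uv$ is a chord. This gives a $C_4$.
\item If they lie in the same $W_k$, let $w$ be its hub and $wuu'$ the triangle containing $u$. Then $uvwu'$ is a $C_4$.
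\end{itemize}
So that part contains $M_j$ for some $j\in\{1,2\}$. Embed $F$ according to $\phi_j$, using this copy for $L_{j,0}$. There are $\Omega(n)$ choices of an internal edge in a second part for $L_{j,1}$. By (F2), each of the remaining vertices, of which there are at least $f-8$, may go to any unused vertex of the part assigned to its colour. This gives $\Omega(n^{f-7})$ embeddings. Hence $c(n,F)=\Omega(n^{f-7})$.

For the upper bound, add to $G_n$ an edge between two triangle components of one part. The new graph has internal degrees at most $2k$, no $C_4$ inside a part, $O(n)$ internal edges, and a core of bounded size. Apply Lemma~\ref{rigid} to the colouring induced by an embedding of $F$.

In cases (A) and (B), at least seven vertices of $F$ are mapped into the core. In case (C), one part receives $M_1$, $M_3$ or $M_4$, so at least six vertices are mapped into the core, and two further vertices are mapped to an internal edge of another part. Each case accounts for $O(n^{f-7})$ embeddings. Hence $c(n,F)=O(n^{f-7})$.

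\paragraph{Proof of (iii).}
We first observe that an $r$-colouring of $F$ whose monochromatic edges all lie in one colour class has at least $2k+1$ monochromatic edges. This is clear if some vertex has more than $2k$ neighbours of its own colour. Otherwise Lemma~\ref{rigid} applies. Cases (A) and (C) have monochromatic edges in two classes, so (B) holds, and $e(M_5)=6k$.

Put $m=\ex(n,F)+q-t_r(n)=n+r\beta+q$ and $N=\binom{\lceil n/r\rceil}2$. If $m>N$, then $q=\Omega(n^2)$, and (iii) follows from the trivial bound $n^f$.

Otherwise, add a uniformly random set of $m$ edges inside one largest part of $T_r(n)$. By the observation, each injection of $V(F)$ into the vertex set is an embedding with probability at most $(m/N)^{2k+1}$. Taking expectations,
\[
h_F(n,q)\le n^f\Big(\frac mN\Big)^{2k+1}=O\left(n^f\Big(\frac{n+q}{n^2}\Big)^{2k+1}\right).
\]
Since $(n+q)/n^2\le1$ and $2k+1\ge f/(3r|X|)\ge f/(3r^8)$, this proves (iii).\qed

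\section{Proof of Proposition~\ref{limits}}

Every copy of $F$ created by adding an edge to an $F$-free graph uses that edge. So $c(n,F)=O(n^{f-2})$, and $q\,c(n,F)=O(n^f)$.

Let $\chi(F)=r+1$, and choose $\varepsilon>0$ with $\varepsilon f^{r+1}<\min\{d,1\}$. Let $G$ have $n$ vertices and $\ex(n,F)+q$ edges, where $q\ge n^{2-\varepsilon}$. Write $e(G)=(1-1/x)n^2/2$. Since $\ex(n,F)\ge t_r(n)\ge(1-1/r)n^2/2-r/8$, we have $1/r-1/x\ge q/n^2$ for large $n$.

The Moon--Moser bound (see~\cite{LS}) states that, for $x\ge r$, a graph with $n$ vertices and $(1-1/x)n^2/2$ edges contains at least
\[
\frac{n^{r+1}}{(r+1)!}\prod_{i=1}^r\Big(1-\frac ix\Big)
\]
copies of $K_{r+1}$. So the homomorphism density of $K_{r+1}$ in $G$ is $\Omega(n^{-\varepsilon})$.

By Jensen's inequality, if a graph has homomorphism density $\rho$ in $G$, then replacing one of its vertices by $f$ non-adjacent twins gives a graph of density at least $\rho^f$. Applying this to each vertex of $K_{r+1}$ in turn produces a graph that contains $F$. Hence there are $\Omega(n^{f-\varepsilon f^{r+1}})$ homomorphisms from $F$ to $G$. Only $O(n^{f-1})$ of them are not injective. Therefore $h_F(n,q)=\Omega(n^{f-\varepsilon f^{r+1}})$, which exceeds $n^{-d}q\,c(n,F)$ for large $n$.\qed

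\end{document}
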